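# Critical Undercooling and Front Instability in Mean Field Diffusion Limited Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the planar fronts of the mean field equations for diffusion limited growth with threshold exponent $\gamma$. For every $\gamma>1$ we prove that the critical undercooling is exactly $(\gamma-1)/(\gamma+3)$, and that the selected front has a Mullins-Sekerka instability on an open set of undercoolings accumulating at this value. As $\gamma\to1$, long waves are unstable up to the undercooling $\sqrt{(\gamma-1)|\ln(\gamma-1)|/8}$, and this expression is asymptotically exact. For $\gamma=1$ there is no real positive growth rate at any undercooling or wavenumber, and no growing mode of any kind at undercooling $1/2$ or more.

## I. Introduction

A crystal in an undercooled melt, a metal deposited from solution and a bacterial colony on a poor medium all grow at a rate set by diffusion. In each case a bump on the interface collects more than its share of the flux and runs ahead. This is the Mullins-Sekerka instability [1]. For the averaged envelope of a random aggregate, it decides whether the envelope can become concave and dendritic [2,3].

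Mean field equations for such envelopes go back to Witten and Sander [4]. Brener, Levine and Tu [5] added a growth threshold, controlled by an exponent $\gamma>1$. Ridgway, Levine and Tu [3] then diagonalized the linearized equations numerically. They found no transverse instability for $\gamma=1$. For $\gamma=1.2$ they found one below the undercooling $\Delta^{**}\simeq0.29$, and they extrapolated the front velocity to zero at $\Delta^*\simeq0.055$. They argued on physical grounds that every threshold model should behave in this way.

Related effects are known in other systems. Higher order autocatalysis [6], a small cutoff [7] and nonlinear diffusion [8] can each destabilize a reaction front; see the review [9]. Those results rest on numerical or approximate calculations. We know of no proof of the picture proposed in [3], and no formula for either of its critical undercoolings.

Here we prove that a Mullins-Sekerka instability, meaning a transverse mode with real positive growth rate, occurs at some undercooling if and only if $\gamma>1$. We also find $\Delta^*$ exactly and $\Delta^{**}$ asymptotically. The general tools are classical: Pohozaev's identity [10], Fowler's variables [11], oscillation about a singular solution [12], and a long-wave solvability condition like that of [8].

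Section II sets up the front equations and Section III discusses velocity selection. Section IV derives the long-wave growth rate and treats the cases $\gamma=1$ and $\gamma\to1$. Section V treats arbitrary $\gamma>1$ through the zero undercooling model. We conclude in Section VI.

## II. Models and planar fronts

The walker density $u$ and aggregate density $\rho$ obey
$$
\partial_tu=\nabla^2u-\partial_t\rho,\qquad \partial_t\rho=u(\rho^\gamma+\nabla^2\rho),\tag{2.1}
$$
with $u\to\Delta$ far ahead of the front. We write $\epsilon=\gamma-1$. For a front depending on $z=x-ct$, put $u=cw$, $\mu=w'$ and $P=-\rho'$. One integration gives
$$
w'=\mu=\Delta-\rho-cw,\qquad \rho''+\rho'/w+\rho^\gamma=0,\tag{2.2}
$$
with $\rho\to\Delta$ and $w\to0^+$ as $z\to-\infty$. We also allow $c=0$ in (2.2).

Let $\tau=\int dz/w$, $g=P/w$ and $\nu=\mu/w$. We have $(e^\tau P)'=e^\tau\rho^\gamma$, and boundedness of $\rho$ forces $e^\tau P\to0$ in the rear. By l'Hôpital's rule, $g\to\Delta^\gamma$. Since $w''+cw'=gw$, $\nu$ tends to the positive root of $\nu^2+c\nu=\Delta^\gamma$. With $\rho=\Delta-(c+\nu)w$, the equations become
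$$
\nu w\frac{d\nu}{dw}=g-c\nu-\nu^2,\qquad \nu w^2\frac{dg}{dw}=\rho^\gamma-(1+\nu w)g.\tag{2.3}
$$
When the other unknown is prescribed, each equation has exactly one solution that stays near its limit as $w\to0$. The map $g\mapsto\nu$ is Lipschitz, and $\nu\mapsto g$ has Lipschitz constant $O(w)$. By contraction there is a unique solution up to translation, analytic in $(\Delta,c)$, with $g=\Delta^\gamma+O(w)$. We call it the profile. While $\rho>0$ it has $P>0$ and $\mu>0$.

From now on a dot means $d/d\tau=w\,d/dz$. Define
$$
X=\frac{wP}{\rho},\quad Y=\frac{w\rho^\gamma}{P},\quad \Pi=\frac{\gamma+1}{2}X+Y-1,\quad B=\mu-\frac\epsilon2X,\quad G=\rho-\frac\epsilon2u .
$$
Then $XY=w^2\rho^\epsilon$, and differentiation gives
$$
\begin{aligned}
&\dot\rho=-X\rho,\qquad \dot u=\mu u,\qquad \dot\mu=X\rho-\mu u,\\
&\dot X=X(\mu-1+X+Y)=X(B+\Pi),\\
&\dot Y=Y(\mu+1-\gamma X-Y)=Y(B-\Pi),\\
&\dot\Pi=B-(Y-X-\mu)\Pi,\qquad \dot B=XG-uB-\tfrac\epsilon2X(B+\Pi).
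\end{aligned}\tag{2.4}
$$
In the rear, $X$ is of order $w^2$, while $Y-1$, $\Pi$ and $B$ are $O(w)$. We always have $Y\le1+\Delta$. If $X$ reaches $1$ it blows up, so $\rho$ crosses zero; this is an open condition on $(\Delta,c)$. Otherwise the profile is positive, with $X<1$ and $\rho\to0$.

## III. Velocity selection

Ref. [3] identifies the marginally stable velocity with the lowest one at which $\rho$ does not cross zero. We take this as the definition. The *selected front* is the positive profile with the smallest $c>0$, when there is one.

For $\gamma=1$, the function $\lambda=P/\rho$ obeys $\lambda'=\lambda^2-\lambda/w+1$. On a positive profile $w$ increases to $\Delta/c$, and $\lambda$ stays finite exactly when $c\ge2\Delta$. At $c=2\Delta$ we have $\lambda<1$ and $\lambda\to1$. Also $\lambda'>0$, because $\lambda''>0$ wherever $\lambda'=0$.

Let $\gamma>1$ and $c>0$. On a positive profile $\mu$ and $XY$ tend to zero, so $\dot X=X(X-1)+o(1)$ and $X$ tends to $0$ or $1$. In the second case we call the front *steep*.

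The value $X=1/4$ cannot be crossed upward while $\mu<1/4$ and $XY<1/8$. Hence $X\to0$ is an open condition on $c$. It holds for large $c$, since $\mu$ and $XY$ are both at most $\Delta^{\gamma+1}/c^2$. Therefore a selected front is steep, and **a selected front exists whenever the $c=0$ profile crosses zero**.

Now set
$$
\Delta^*=\frac{\gamma-1}{\gamma+3},\qquad J=e^\tau\rho P\,(\Pi-\Delta^*).
$$
The logarithmic derivative of $e^\tau\rho P$ is $Y-X$. Equations (2.4) then give the Pohozaev-type identity
$$
\dot J=e^\tau\rho P\,(1+\Pi)(\mu-\Delta^*).\tag{3.1}
$$
Here $J(-\infty)=0$, and $J(+\infty)=0$ on a steep front.

If $\Delta\le\Delta^*$, then $J<0$. This gives $\Pi<\Delta^*$ and so $X<1-\Delta^*$. Every profile is positive and none is steep, so **there is no selected front for $\Delta\le\Delta^*$**.

If $\Delta\ge\epsilon/(\gamma+1)$, the $c=0$ profile crosses zero. Otherwise $\rho^\epsilon=XY/w^2$ would decay exponentially in $\tau$, while
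$$
\frac{d}{d\tau}\ln(X^\gamma Y)=(\gamma+1)\mu-\epsilon+\epsilon Y\ge\epsilon Y-(\gamma+1)\rho .
$$
This bounds $Y$ away from zero and then makes $X^\gamma Y$ diverge, which is impossible.

## IV. Perturbation of the selected front

Add $r(z)e^{\omega t+iky}$ to $\rho$ and $cV(z)e^{\omega t+iky}$ to $u$, and put $\Omega=\omega/c$. The linearized equations are
$$
\begin{aligned}
&r''+r'/w+(\gamma\rho^\epsilon-k^2-\Omega/w)\,r=-gV/w,\\
&F'=(\omega+k^2)V+\Omega r,\qquad F=V'+cV+r .
\end{aligned}\tag{4.1}
$$
A *growing mode* is a nonzero bounded solution $(r,V)$ with $\operatorname{Re}\omega>0$ and $r=O(\rho)$ as $z\to+\infty$. This class contains the localized perturbations of [3].

In the rear, the combination $r'-\Omega r+gV$ relaxes at the diverging rate $1/w$. One solution therefore grows faster than exponentially as $z\to-\infty$. The other three have exponents $\Omega$ and $\nu_\pm$, where
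$$
\nu_\pm^2+c\nu_\pm=\Delta^\gamma+\omega+k^2,\qquad \operatorname{Re}\nu_-<-c .
$$
We call the span of the $\Omega$ and $\nu_+$ solutions the *rear plane*. Every growing mode lies in it.

### A. Long waves

Let $\gamma>1$ and let the front be steep. Consider the forced problem
$$
r''+r'/w+\gamma\rho^\epsilon r+gV/w=gf_1,\qquad V'+cV+r=f_2 .
$$
The changes of $\ln P$ and $\ln w$ at fixed $\rho$ are $a=-(r/P)'$ and $b=(V+\mu r/P)/w$. They satisfy
$$
\dot a=(1-2Y)a+b-f_1,\qquad \dot b=-\mu a-(u+\mu)b+f_2 .\tag{4.2}
$$
Let $(Z,W)$ be the solution of the adjoint system
$$
\dot Z=(u+\mu)Z-W,\qquad \dot W=\mu Z+(2Y-1)W\tag{4.3}
$$
that decays like $e^{-\tau}$ ahead of the front, with $Z>0$ there. Then
$$
\frac{d}{d\tau}(Wa+Zb)=Zf_2-Wf_1 .\tag{4.4}
$$
Far in the rear, the logarithmic derivative of $Z^2+W^2/\mu$ is at least $2(u+\mu)$. Hence $Z,W=O(we^{cz})$, and the boundary terms below vanish. Integrals involving $Z$ or $W$ are taken with respect to $\tau$.

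By (2.4), the pair $(a,b)=(\Pi,B)/X$ solves (4.2) with $f_1=0$ and $f_2=G$. This gives a sum rule:
$$
H\equiv\frac{\Pi W+BZ}{X},\qquad \dot H=GZ,\qquad \int Z\rho=\frac\epsilon2\int Zu .\tag{4.5}
$$

At $\omega=k=0$, the exponents of (4.1) ahead of the front are $0,0,-c,-c/\Delta$. The last two define a forward plane. Both planes are separated from the remaining solutions by gaps in the exponents, so they are analytic in $(\omega,k^2)$ near zero. At zero they meet only in the translation mode $(r,V)=(P,-\mu)$. Indeed $F$ is then constant, and it vanishes on the forward plane but not on the $\Omega$ solution.

In this situation the differential of the determinant of the two planes is a nonzero multiple of the solvability integral [13]. That integral pairs the perturbation with the conserved functional that annihilates both planes, here $Wa+Zb-F\int_{-\infty}^\tau Z$. Inserting the translation mode into (4.1) and integrating by parts gives $\int(Zf_2-Wf_1)$, with
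$$
f_1=\Omega+k^2w,\qquad f_2=\Omega\mu+k^2(\Delta-u)/c .
$$
From (4.3), $\int W=\int Z(u+\mu)$ and $\int Wu=\int Zu(u+2\mu)$. So if $\int Zu\ne0$, the implicit function theorem yields a real branch
$$
\omega=-Dk^2+O(k^4),\qquad D=\frac{\int Z\,[\,u(u+2\mu)-(\Delta-u)\,]}{\int Zu}.\tag{4.6}
$$
When $D<0$, every sufficiently small $k\neq0$ has a growing mode. The mode decays in the rear, and ahead it decays at least as fast as the front.

### B. The naive model

**Result 1.** *Let $\gamma=1$ and $c=2\Delta$. For all $\Delta>0$ and all $k$ there is no growing mode with real $\omega$. For $\Delta\ge1/2$ there is no growing mode at all.*

On this front,
$$
P<\rho=e^{-z+o(z)}\ \ (z\to+\infty),\qquad 1-2w=(\rho+\mu)/\Delta ,\tag{4.7}
$$
and $P<\rho$ holds everywhere. For a growing mode, the equation $V''+cV'-(\omega+k^2)V=\Omega r-r'$ shows that $V$ decays exponentially at $+\infty$. So does $\hat r=e^zr$, since it is at most $e^{o(z)}$ and its limiting equation is $\hat r''=(k^2+2\Omega)\hat r$.

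*The case $\Delta\le1/2$, $\omega>0$.* Write the rear plane as $r'=S_1r-S_2V$ and $F=S_3r+S_4V$. As $z\to-\infty$, $(S_1,S_2,S_3,S_4)\to(\Omega,\Delta,1,c+\nu_+)$. Equation (4.1) gives
$$
\begin{aligned}
S_1'&=k^2+(\Omega-S_1)/w-1-S_1^2+S_2(S_3-1),\\
S_2'&=P/w^2-(1/w+S_1+S_4-c)S_2,\\
S_3'&=\Omega+S_4-(S_1+S_4)S_3,\\
S_4'&=\omega+k^2+S_2S_3-S_4(S_4-c).
\end{aligned}
$$
The region
$$
S_1>-1,\qquad 0<S_2<1/w-2,\qquad S_3>0,\qquad S_4>c
$$
is invariant. On four of its faces this follows by substitution. On the face $S_2=1/w-2$,
$$
w^2(S_2-1/w)'\le P+\mu-(1-w)(1-2w)<0,
$$
by (4.7), $w<1/2$ and $\Delta\le1/2$.

In this region $S_2'\le P/w^2-S_2$, and $S_3'\le\Omega+c+(1-c)S_3$ whenever $S_3\ge1$. Hence no $S_i$ blows up, and
$$
S_2\le e^{-z+o(z)},\qquad S_3\le e^{(1-c)z+o(z)} .
$$
A growing mode satisfies
$$
\hat r'=(S_1+1)\hat r-S_2e^zV,\qquad V'=(S_4-c)V+(S_3-1)e^{-z}\hat r .
$$
The diagonal coefficients are positive, so integrating back from $+\infty$ gives
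$$
|\hat r(z)|\le\int_z^\infty e^{o(s)}|V|\,ds,\qquad |V(z)|\le\int_z^\infty e^{-cs+o(s)}|\hat r|\,ds .
$$
For large $z$ these force $\sup_{s\ge z}|\hat r|=0$, so the mode vanishes.

*The case $\Delta\ge1/2$, $\operatorname{Re}\omega>0$.* We first show that
$$
0<\nu<\tfrac12,\qquad -\tfrac32\le g'/g\le0,\qquad 1/w-2\ge2\nu .\tag{4.8}
$$
Let $j=c\nu-g$, which is negative in the rear. From (2.3),
$$
(e^\tau w^2g')'=-e^\tau w^2g(1-j),\qquad j'=-cj-c\nu^2-g' .
$$
As long as $j<1$ we have $g'<0$, so $g<\Delta$ and $\nu<1/2$. Also $g'/g=\lambda'/\lambda-\lambda-\nu\ge-3/2$. Then $j'\le-cj+3\Delta/2$, so $j$ never exceeds $3/4$. Finally, $P<\rho$ gives $(\rho+\mu-c\mu)'\ge-c(\rho+\mu-c\mu)$. Hence $\rho+\mu\ge c\mu$, which is the last inequality in (4.8).

Multiply the first equation of (4.1) by $we^{2z}\bar r$ and integrate. With $R=\sqrt w\,e^zr$ and $p=ge^{2z}$,
$$
\int\Big[|R'|^2+\Big(\frac1w-2-\nu-\frac{\nu^2}4+k^2+\frac{\operatorname{Re}\Omega}{w}\Big)|R|^2\Big]dz=\operatorname{Re}\int pV\bar r\,dz .\tag{4.9}
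$$
The left side is positive by (4.8).

Let $\chi$ be the bounded solution of $\chi''+c\chi'-(\omega+k^2)\chi=r$. Since $c\ge1$, it is at most $e^{-z+o(z)}$. Uniqueness of bounded solutions gives $V=\Omega\chi-\chi'$, and so $r=\chi''-k^2\chi-cV$. With $\kappa=p'/p$, integration by parts turns the right side of (4.9) into
$$
-\int p\Big[c|V|^2+\kappa\operatorname{Re}(V\bar\chi')+\Big(\frac\kappa2+\operatorname{Re}\Omega\Big)\big(|\chi'|^2+k^2|\chi|^2\big)\Big]dz .
$$
By (4.8), $0<\kappa\le2\le2c$, so this is not positive. The contradiction proves Result 1.

### C. A weak threshold

**Result 2.** *Fix $0<\delta<1$, and let $\Delta^{**}=\sqrt{\epsilon\ln(1/\epsilon)/8}$. For all sufficiently small $\epsilon>0$ and*
$$
(1+\delta)\epsilon/4\le\Delta\le\epsilon^{2/5},
$$
*the selected front exists. It has $D<0$ if $\Delta\le(1-\delta)\Delta^{**}$, and $D>0$ if $\Delta\ge(1+\delta)\Delta^{**}$. If $\epsilon\to0$ and $\Delta/\epsilon\to\infty$ in this range, then*
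$$
D=(1+o(1))\,\Delta-(1+o(1))\,\frac{\epsilon}{4\Delta}\ln\frac\Delta\epsilon .\tag{4.10}
$$

Below, $C$ denotes constants depending only on $\delta$. Let $\bar\Delta=(\Delta+\epsilon/4)/2$, and fix a small $h>0$ such that $(1-6\sqrt h)\Delta\ge\bar\Delta$.

*The profile.* Consider either a steep front or a positive $c=0$ profile. Let $\tau_i$ be the first time at which $X=ih$, for $i=1,2,3$. These times exist for $c=0$ too, since otherwise $d\ln(XY)/d\tau=2B$ would eventually exceed $\Delta$.

For $\tau\le\tau_3$, (2.4) gives successively $Y\ge1-4h$, $|\Pi|\le2\Delta$ and $\dot X\le3\Delta X$. Thus $\tau_{i+1}-\tau_i\ge1/(C\Delta)$ and $X\le3\Delta\ln(\Delta/\rho)$. In particular, $\rho$ is smaller than any power of $\epsilon$ after $\tau_1$.

A steep front later reaches $X=1/2$ with $\dot X\ge0$, and there $XY\ge1/4-\Delta/2$. Since $XY/u^2$ decreases, $u(\tau_3)\le4\sqrt h\,\Delta$. This bound is trivial for $c=0$. Hence $B\ge(1-5\sqrt h)\Delta$ on $[\tau_1,\tau_3]$, and the equation for $\Pi$ gives $\Pi\ge\bar\Delta$ on $[\tau_2,\tau_3]$.

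Put $\Theta=\Pi-\Delta^*$. By (3.1),
$$
\dot\Theta=(X-Y)\Theta+(1+\Pi)(\mu-\Delta^*).
$$
As long as $\mu\ge\bar\Delta$ after $\tau_2$, we have $\Theta\ge\Delta/C$. Since $d\ln(X/Y)/d\tau=2\Pi$, we get $X\ge2Y$, and so $X-Y\ge1/4$, within a time $C/\Delta$. Then $\Theta$ grows exponentially, and it would violate the bounds on $X$ and $Y$ within a further time $C\ln(1/\epsilon)\ll1/\Delta$. So $\mu$ must fall to $\bar\Delta$ within a time $C/\Delta$.

This is impossible for $c=0$. That profile therefore crosses zero, and the selected front exists. On the selected front, $\dot u\le\Delta u$ now gives $u(\tau_2)\ge\Delta/C$. After $\tau_2$, therefore, $\dot\mu<0$ whenever $\mu\ge\Delta^*$. So $J$ rises from a positive value and then falls to zero. We conclude that
$$
\Pi>\Delta^*,\qquad u\ge\Delta/C,\qquad G=-(1+o(1))\,\epsilon u/2\qquad(\tau\ge\tau_2).\tag{4.11}
$$

*The adjoint solution.* Suppose $Z$ had a last zero in $[\tau_2,\infty)$. There $H=\int_\tau^\infty|G|Z>0$, so $W>0$ and $\dot Z<0$, which is absurd. Thus $Z$ and $H$ are positive on $[\tau_2,\infty)$.

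Suppose that on an interval $[\tau,\tau+1/(C\Delta)]$ with $\tau\ge\tau_2$ we have
$$
X\ge2h,\qquad B\ge\mu/2\ge\epsilon/16,\qquad \Pi\le4\sqrt{\mu\Delta}.\tag{4.12}
$$
We claim that at its left end
$$
Z=(1+o(1))\,XH/B .\tag{4.13}
$$
Put $Q=BZ/(XH)$ and $\Gamma=B/\Pi$, so that $\Delta/\Gamma\le C\epsilon^{1/10}$. Equations (2.4), (4.3) and (4.5) give
$$
\dot Q=\Gamma(Q-1)+O(\Delta)\,Q+(|G|X/B)\,Q^2,\qquad \epsilon/C\le|G|X/B\le C\Delta .
$$
If $Q$ started a fixed amount below $1$, it would reach zero in a time $o(1/\Delta)$. If it started a fixed amount above $1$, it would reach $1/\epsilon$ in a time $C\epsilon^{1/10}\ln(1/\epsilon)/\Delta$, and blow up in a further time $C$. Neither is possible, which proves (4.13).

Conditions (4.12) hold on $[\tau_2,\tau_3]$. Hence the ratio $n=W/Z=\Gamma(1/Q-1)$ is $o(1)$ at $\tau_2$. It obeys
$$
\dot n=n^2+(2Y-1-u-\mu)\,n+\mu .\tag{4.14}
$$
For $\tau\le\tau_2$ we have $\dot n<0$ at $n=-1/2$, and $\dot n\ge n/2$ for $n>0$. Going backward, $n$ therefore stays above $-1/2$ and its positive part decays exponentially. So **$Z$ is positive everywhere**, and $\dot Z=(u+\mu-n)Z$ gives
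$$
\int_{-\infty}^{\tau_2}Z(u+\mu)\le CZ(\tau_2)\le CH_2/\Delta,\qquad H_2\equiv H(\tau_2).\tag{4.15}
$$

*Small undercooling.* Let $\langle\cdot\rangle$ denote the average with weight $Z\,d\tau$. Then (4.6) reads
$$
D\langle u\rangle=\langle u^2+2u\mu\rangle-\langle\mu+\rho\rangle,\qquad \langle u\rangle^2\le\langle u^2+2u\mu\rangle\le\Delta^2 .\tag{4.16}
$$
Let $\tau'$ be the midpoint of $[\tau_2,\tau_3]$. By (4.11) and (4.13),
$$
\int_{\tau_2}^{\tau'}Z\ge\frac{H(\tau')}{C\Delta^2}\ge\frac{\epsilon}{C\Delta}\int_{\tau'}^\infty Z .
$$
Since $\mu+\rho\ge\Delta/2$ before $\tau'$, we get $\langle\mu+\rho\rangle\ge\epsilon/C$. Hence $D<0$ for $\Delta\le\sqrt\epsilon/C$.

*The sharp constant.* Let $\Delta/\epsilon\to\infty$ and $K=\sqrt{\ln(\Delta/\epsilon)}$. Let $\tau_K>\tau_2$ be the time at which $\mu=K\epsilon$. On $[\tau_2,\tau_K+3/\Delta]$ we have $B=(1+o(1))\mu$ and $-\Delta\le\dot\mu/\mu\le-\Delta/C$. Define $\theta$ and $\Phi$ by
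$$
2Y=e^{\theta-\Phi},\qquad (\gamma+1)X=e^{-\theta-\Phi}.
$$
Then
$$
\dot\theta=-\Pi=1-e^{-\Phi}\cosh\theta,\qquad \dot\Phi=-B .
$$

Take $\tau\in[\tau_2,\tau_K+1/\Delta]$ and put $m=\mu(\tau)/\Delta$. During the next time $1/\Delta$, $\Phi$ falls by at least $m/2$. If $\Phi(\tau)\le m/4$, then $\dot\theta\le-m/4-\theta^2/2$ throughout the following time $1/\Delta$. This would make $\theta$ blow up, since $m^{-1/2}\ll1/\Delta$. Hence $\Phi(\tau)>m/4$.

Because $\Pi>0$ and $\theta(\tau_2)>0$, it follows that $\tanh\theta\ge\sqrt m/2$. Now
$$
\frac{d}{d\tau}\ln(1+\Pi)=B-\Pi\tanh\theta .
$$
On the curve $\Pi=4\sqrt{\mu\Delta}$ this gives $\dot\Pi\le-\mu$. The curve itself falls at a rate at most $2\Delta\sqrt{\mu\Delta}\ll\mu$, so it cannot be crossed. Thus (4.12) holds up to $\tau_K+1/\Delta$, and (4.13) holds on $[\tau_2,\tau_K]$.

On this interval $|\dot H/H|\le\epsilon\Delta/\mu$, whose integral is $O(1/K)$. Therefore $Z\mu=(1+o(1))H_2X$ there. The equation $\dot\mu=-(1+o(1))\mu(\Delta-\mu)$ shows that the interval has length $(1+o(1))K^2/\Delta$, and that $u/\Delta\to1$ on all but a vanishing fraction of it.

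At some later time $\theta=0$, and there $\Phi<0$. Since $\dot\Phi\ge-\dot u/u$, we have $\Phi\le\ln(\Delta/u)$ on $[\tau_2,\tau_K]$. So $\Phi,\theta\to0$ and $X\to1/2$ wherever $u/\Delta\to1$. Using (4.11), (4.15) and $\mu\le K\epsilon$ after $\tau_K$, we find
$$
\int Z\mu=(1+o(1))\frac{H_2K^2}{2\Delta}+O\Big(K\epsilon\int Z\Big),\qquad \int Zu=(1+o(1))\frac{2H_2}{\epsilon}.
$$
The sum rule (4.5) says $\Delta=\langle\mu\rangle+(1+\epsilon/2)\langle u\rangle$. It follows that
$$
\langle u\rangle\sim\Delta,\qquad \langle\mu\rangle\sim\frac\epsilon4\ln\frac\Delta\epsilon,\qquad \langle\rho\rangle\le\epsilon\Delta .
$$
Substitution in (4.16) gives (4.10). For $\Delta\ge\sqrt\epsilon/C$, its two terms balance at $\Delta\sim\Delta^{**}$. This proves Result 2.

## V. The zero undercooling model

At $c=0$, (2.2) describes the fronts of the zero undercooling model $\nabla^2u=\partial_t\rho=u(\rho^\gamma+\nabla^2\rho)$. The parameter $\Delta$ is then the density $\rho^o$ left behind the front. Far ahead $w\simeq\Delta z$, so the tail obeys the radial Lane-Emden equation in dimension $1+1/\Delta$. The value $\Delta^*$ is the one at which $\gamma$ is the critical Sobolev exponent.

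**Result 3.** *Let $\gamma>1$. The infimum of the undercoolings at which a selected front exists is $\Delta^*=(\gamma-1)/(\gamma+3)$. There is a sequence $\Delta_j\downarrow\Delta^*$ with the following properties. A selected front exists for all $\Delta$ slightly above $\Delta_j$, its velocity tends to zero as $\Delta\downarrow\Delta_j$, and $D<0$ on an open set of undercoolings accumulating at $\Delta_j$.*

### A. The critical undercooling

Let $c=0$ and $\Delta^*\le\Delta<\epsilon/(\gamma+1)$. Introduce Fowler's variables $\phi=w^{2/\epsilon}\rho$ and $\psi=X\phi$. With $\alpha=2\mu/\epsilon$ and $\beta=1-\mu-\alpha$,
$$
\dot\phi=\alpha\phi-\psi,\qquad \dot\psi=\phi^\gamma-\beta\psi,\qquad \mu=\Delta-w^{-2/\epsilon}\phi .\tag{5.1}
$$
On a positive profile $\phi$ and $\psi$ are bounded, and $\rho$ decays exponentially in $\tau$. In the limit $\mu=\Delta$, (5.1) is the oscillator
$$
\ddot\phi-(\Delta/\Delta^*-1)\dot\phi-\alpha\beta\phi+\phi^\gamma=0 .\tag{5.2}
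$$
It has a saddle at $\phi=0$ and an equilibrium at $\phi_e=(\alpha\beta)^{1/\epsilon}$.

Along (5.1), the energy of this oscillator changes at the rate $(\Delta/\Delta^*-1)\dot\phi^2+O(\rho)$. So for $\Delta>\Delta^*$ a positive profile tends to one of the two equilibria. If it tends to the saddle, then $X\to1-\Delta$, and we again call it steep.

*The singular solution.* Treat $w^{-2/\epsilon}$ as a third variable. At $\phi_e$, its eigenvalue $-\alpha$ is the only one with negative real part. The strong stable curve is a solution $\phi_s(w)$, analytic in $\Delta$, including at $\Delta^*$. For $\Delta>\Delta^*$ it is the only solution that tends to $\phi_e$.

Suppose the profile equalled $\phi_s$ for all $\Delta$ near $\Delta^*$. By analytic continuation it would remain positive up to $\Delta=\epsilon/(\gamma+1)$, and at that value too, since positivity is a closed condition. This contradicts Section III. Hence there are a large $w_0$ and an interval $I=(\Delta^*,\Delta^*+\delta_0)$ on which $\phi(w_0)\ne\phi_s(w_0)$. For $\Delta\in I$, the profile either crosses zero or is steep.

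Let $\mathcal N(\Delta)$ count the zeros of $\xi=\phi(w)-\phi_s(w)$ with $w>w_0$ and $\phi>0$. These zeros are simple and finite in number. Near a profile that crosses zero, $\mathcal N$ is constant.

We claim that $\mathcal N\to\infty$ as $\Delta\downarrow\Delta^*$. Write $J=A\mathcal E$, where
$$
A=e^\tau w^{-1/\Delta^*},\qquad \mathcal E=\phi\psi(\Pi-\Delta^*)=\tfrac{\gamma+1}2\psi^2+\phi^{\gamma+1}-(1+\Delta^*)\phi\psi .\tag{5.3}
$$
Note that $\dot A/A=1-\mu/\Delta^*$. At $\Delta=\Delta^*$, $A$ is bounded and $J$ is negative and decreasing. So $\phi$ stays away from zero for large $w$. The linear system obeyed by the difference of the two solutions then approaches
$$
\ddot\xi+q\xi=0,\qquad q=\phi\,\frac{\phi^\epsilon-\phi_e^\epsilon}{\phi-\phi_e}\ge q_0>0 ,
$$
so all its solutions oscillate indefinitely. Its coefficients are continuous in $\Delta$ on bounded intervals, which proves the claim.

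*Matching.* Suppose the $c=0$ profile is steep at $\Delta_0\in I$. Take $(\Delta,c)$ near $(\Delta_0,0)$ with $c\ge0$, and fix a small $\eta>0$. In the strip $1-\Delta_0-\eta\le X\le1$, both $\rho$ and $Y$ decay exponentially by (2.4). Let $\tau_0$ be the time at which $\rho$ equals a level $\rho_0$, chosen so that $\rho,Y\ll\eta$ there. A solution that stays in the strip after $\tau_0$ satisfies
$$
\frac1{X(\tau)}=\int_\tau^\infty\exp\Big[-\int_\tau^s(1-\mu-Y)\Big]\,ds .
$$
Given $X$, compute $\rho,u,Y$ forward from (2.4). The right side then defines a contraction, because $\rho$ and $Y$ are small and decaying.

For each $w(\tau_0)$ there is thus exactly one such solution. Let $P_s$ be its value of $P$ at $\tau_0$. Solutions with larger $P$ leave the strip through $X=1$, and those with smaller $P$ leave through the bottom. Define
$$
\mathcal M(\Delta,c)=\ln(P/P_s),
$$
evaluated on the profile at $\tau_0$. This function is continuous, continuously differentiable for $c>0$, and analytic in $\Delta$ at $c=0$. If $\mathcal M=0$ the profile is steep, and if $\mathcal M>0$ it crosses zero.

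At $c=0$, nearby profiles with $\mathcal M\ge0$ have $\mathcal N=\mathcal N(\Delta_0)$. Those with $\mathcal M<0$ follow the branch $\phi>0$ of the saddle's unstable manifold. That branch has positive energy, so it goes once around $\phi_e$ and then crosses zero. These profiles have $\mathcal N=\mathcal N(\Delta_0)+2$.

By analyticity, the non-isolated steep values of $\Delta$ form an open and closed subset of $I$, on which $\mathcal N$ is locally constant. Since $\mathcal N$ is unbounded, this subset is empty. So the $c=0$ profile crosses zero, and a selected front exists, on all of $I$ except possibly a discrete set. Together with Section III, this identifies $\Delta^*$ as the critical undercooling.

Moreover, $\mathcal N$ must step down infinitely often as $\Delta$ increases from $\Delta^*$. Call these points $\Delta_j$. At each of them, $\mathcal M(\Delta,0)>0$ for $\Delta$ slightly above $\Delta_j$.

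### B. Sign of the solvability integral

On the steep $c=0$ profile at $\Delta_j$, let $(Z,W)$ again be the decaying solution of (4.3), with $Z>0$ in the tail. We show that
$$
0<\int Zw\le+\infty\qquad\text{for all large } j.\tag{5.4}
$$
In the tail, $Zw\sim\text{const}\cdot e^{(2\Delta_j-1)\tau}$. If $\Delta^*\ge1/2$ the integral is $+\infty$. Assume then that $\Delta^*<1/2$, and let $j\to\infty$.

Put $\tau=0$ at $w=1$. Since $\mu$ increases, $J$ first falls and then rises to zero. The orbits therefore lie in the bounded set $\mathcal E\le0$, and $\rho$ decays exponentially, uniformly in $j$. Consequently $A(\tau)/A(\tau')\le Ce^{o(1)|\tau-\tau'|}$ for $\tau,\tau'\ge0$.

Let $T$ be the last time at which $\phi$ equals a fixed small number. Then $T\to\infty$, because the profile at $\Delta^*$ stays away from the saddle. Shifted by $T$, the orbits converge to the homoclinic loop $\mathcal E=0$ of the undamped oscillator. On that loop $\Pi=\Delta^*>0$.

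Integrating (3.1) over $[0,\infty)$ gives $1/C\le|J(0)|\le C(\Delta_j-\Delta^*)T$. So $\Delta_j-\Delta^*\gg\rho(T)$, and integrating over $[T,\infty)$ gives $|J(T)|\ge A(T)/(CT)$. The minimum of $|J|$ on $[0,T]$ is at an endpoint. Therefore $\phi$, $\psi$ and $X$ are at least $e^{-o(T)}$ on $[0,T]$.

By (2.4), the vector
$$
(Z_0,W_0)=\phi\psi\,\frac{A}{A(T)}\,(\Pi,-B)
$$
solves (4.3) apart from a term $-\rho X\phi\psi A/A(T)$ in the second equation. Since $H(T)=-\int_T^\infty\rho Z$, we can normalize $(Z,W)$ so that it equals $(Z_0,W_0)+O(\rho(T))$ at $T$.

Fix a small $\sigma>0$. Let $T_1$ be the later of $\sigma T$ and the last time at which $|(\Pi,B)|\le\sigma$. There are three ranges.

1. On $[T_1,T]$, $(Z_0,W_0)$ solves exactly a system whose matrix differs from that of (4.3) by $O(\rho/\sigma)$. Its length and the Wronskian, which is proportional to $(1+o(1))X\phi\psi A$, lie between $e^{-o(T)}$ and $e^{o(T)}$. By reduction of order, the propagator is at most $e^{o(T)}$. Since $\rho$ is exponentially small in $T$, we get $(Z,W)=(Z_0,W_0)+o(1)$ uniformly.

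2. On $[\sigma T,T_1]$, the energy is nondecreasing up to $o(1)$. If this range is nontrivial, the orbit stays within $C\sigma$ of the equilibrium $\phi_e$. There the limiting matrix of (4.3) has trace $0$ and determinant $\Delta^*(1-\Delta^*)>0$. Hence $|(Z,W)|\le Ce^{C\sigma(T-\tau)}$.

3. On $[0,\sigma T]$, the bounded coefficients cost a further factor $e^{C\sigma T}$. For $\tau\le0$, the rear estimate of Section IV A gives $|Z|\le Cwe^{C\sigma T}$.

On the other hand, $w(\tau)/w(T)\le Ce^{-\Delta^*(T-\tau)}$ on $[0,T]$, and $Zw$ decays exponentially after $T$, uniformly in $j$. For small $\sigma$, dominated convergence gives
$$
\frac1{w(T)}\int Zw\ \longrightarrow\ \Delta^*\int\phi\psi\,e^{\Delta^*\tau}d\tau>0,
$$
where the right side is evaluated on the homoclinic loop. This proves (5.4).

### C. Instability for every threshold exponent

Fix a large $j$ and take $(\Delta,c)$ near $(\Delta_j,0)$ with $c>0$. Solve (4.3) along the steep tail for $\tau\ge\tau_0$, and continue backward along the profile. Varying the parameters gives (4.2) with $f_1=0$ and $f_2=\delta\Delta-w\,\delta c$. By (4.4),
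$$
\partial_\Delta\mathcal M=\frac{\int Z}{W(\tau_0)},\qquad \partial_c\mathcal M=-\frac{\int Zw}{W(\tau_0)} .\tag{5.5}
$$

In the tail, (4.14) gives $\dot n<0$ at $n=1-\eta$, so $n\ge1-\eta$ there. Thus $Z$ and $W$ are positive in the tail, and $d\ln(Zw)/d\tau\le2\Delta-1+\eta$.

Let $(\Delta,c)\to(\Delta_j,0)$. Then $\int Zw$ tends to the value in (5.4). This follows by dominated convergence if $\Delta_j<1/2$, and by Fatou's lemma otherwise. The negative part of the integral comes from $\tau<\tau_0$ and stays bounded. Hence, near $(\Delta_j,0)$,
$$
\int|Z|w\le C\int Zw .\tag{5.6}
$$

In particular $\partial_c\mathcal M<0$. For $\Delta$ slightly above $\Delta_j$, $\mathcal M$ therefore has a unique small zero $c(\Delta)>0$, and $c(\Delta)\to0$ as $\Delta\downarrow\Delta_j$. All slower profiles cross zero, so this is the selected front.

Equation (5.5) gives $d\ln c/d\ln\Delta=\Delta\int Z/\int Zu$. Then (4.6) and (5.6) give
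$$
D=1+\frac{\int Zu(u+2\mu)}{\int Zu}-\frac{d\ln c}{d\ln\Delta}\ \le\ C-\frac{d\ln c}{d\ln\Delta}.
$$
Since $\ln c\to-\infty$ as $\Delta\downarrow\Delta_j$, the continuous function $d\ln c/d\ln\Delta$ is unbounded above on every interval to the right of $\Delta_j$ with that endpoint. So $D<0$ on an open set accumulating at $\Delta_j$. This proves Result 3.

## VI. Conclusion

The distinction found numerically in [3] holds for the whole family of models. The naive theory has no Mullins-Sekerka instability at any undercooling, while every threshold theory has one. A weak threshold is very effective: the unstable range extends from about $\epsilon/4$ to the much larger value $\sqrt{\epsilon\ln(1/\epsilon)/8}$.

The critical undercooling is exactly $(\gamma-1)/(\gamma+3)$. At $\gamma=1.2$ this is $1/21\simeq0.048$, to be compared with the extrapolated value $0.055$ of [3]. That paper also suggested that $\Delta^*$ equals the density $\rho^o$ of the zero undercooling front, and this is not exact. There are infinitely many steep zero undercooling fronts. Their densities all exceed $\Delta^*$ and accumulate at it.

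Our results concern the linear stability of the slowest positive front. We have not shown that this front is reached from given initial data, or that it is stable at $k=0$ when $\gamma>1$. For $\gamma=1$ and $\Delta<1/2$, oscillatory instabilities are not excluded. The formula for $\Delta^{**}$ concerns long waves as $\gamma\to1$, and the full extent of the unstable set at fixed $\gamma$ remains open.
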